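\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\title[Bethe entropy of tail-trivial Gibbs measures]{Gibbs measures over locally tree-like graphs and the Bethe entropy of tail-trivial limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a finite-range interaction on the $d$-regular tree $T_d$, and let $\mu_n$ be the Gibbs measures it defines on finite graphs $G_n=(V_n,E_n)$ which converge locally to $T_d$. Suppose that $\mu_n$ has a local weak$^*$ limit $\mu$. Austin and Podder bounded the asymptotic specific entropy $|V_n|^{-1}H(\mu_n)$ by the percolative entropy of $\mu$, with equality under strong spatial mixing. We replace strong spatial mixing by tail triviality of $\mu$. Under this assumption, and a mild condition on hard constraints if there are any, the specific entropy converges to the Bethe entropy $f(\mu)$ along every such sequence of graphs. This value can be strictly smaller than the percolative entropy, even when the Gibbs state is unique. The main step is to show that every tail-trivial invariant Markov chain on $T_d$ is a weak limit of factors of i.i.d.\ processes, and has sofic entropy $f(\mu)$ for every sofic approximation.
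\end{abstract}

\maketitle

\section{Introduction}

An interaction on a regular tree prescribes a spin system on each finite graph that resembles the tree locally. If the resulting Gibbs measures converge locally, then so does their energy per site. Entropy is not a local quantity, and the usual argument of cutting a graph into boxes fails because a tree is not amenable. This paper asks when the entropy per site is nevertheless determined by the local limit.

Fix $d\geq 3$ and a finite set $A$. We regard $T_d$ as the Cayley graph of a group $\Gamma$, which is either a free group of rank $d/2$ or a free product of $d$ copies of $\mathbb{Z}/2\mathbb{Z}$. Write $S$ for the symmetric set of $d$ generators, $\phi$ for the root, and $B_r$ for the ball of radius $r$ about $\phi$. `Invariant' always means invariant under translations by $\Gamma$.

Let $\Phi$ be an invariant finite-range interaction with values in $[-\infty,\infty)$. Let $G_n=(V_n,E_n)$ be finite Schreier graphs of $\Gamma$ which converge locally to $T_d$. Let $\Omega_n\subseteq A^{V_n}$ be the set of configurations of finite energy, assumed nonempty, and let $\mu_n$ be the Gibbs measure on $\Omega_n$ derived from $\Phi$. This is the setting of Austin and Podder \cite{AP}, and the definitions are recalled in Section~\ref{sec:prelim}. They introduced the \emph{percolative entropy}
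\[
H_{perc}(\mu)=\int_0^1 \E\, H_\mu\big(\sigma_\phi\,\big|\,\sigma_{Y_p\setminus\{\phi\}}\big)\,dp,
\]
where $Y_p$ is Bernoulli site percolation of density $p$. Their main theorem states that if $\mu_n\xrightarrow{lw^*}\mu$, then
\begin{equation}\label{AP}
\limsup_{n\to\infty}\frac{1}{|V_n|}H(\mu_n)\leq H_{perc}(\mu),
\end{equation}
and that the limit exists and equals $H_{perc}(\mu)$ if $\Phi$ has strong spatial mixing.

Strong spatial mixing requires the influence of the worst boundary condition to decay, uniformly over all external fields. We assume only that $\mu$ is \emph{tail-trivial}: the $\sigma$-algebra $\cT$ of events which are determined outside every ball is trivial under $\mu$. Equivalently, $\mu$ is an extremal Gibbs state. For Markov chains this is non-reconstruction. Strong spatial mixing implies uniqueness of the Gibbs state, and uniqueness implies tail triviality, which often persists far beyond the uniqueness threshold.

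In this generality the right quantity is the \emph{Bethe entropy}
\begin{equation}\label{f}
f(\mu)=\inf_{r\geq0}F_r(\mu),\qquad F_r(\mu)=(1-d)H_\mu(\sigma_{B_r})+\frac12\sum_{s\in S}H_\mu(\sigma_{B_r\cup sB_r}).
\end{equation}
For free groups this is Bowen's $f$-invariant \cite{Bow1}. For a tail-trivial Gibbs state the infimum is attained once $r$ reaches the range of $\Phi$ (Lemma~\ref{recode}), so $f(\mu)$ is a finite expression in the marginals of $\mu$.

Hard constraints call for one more definition.

\begin{defn}
The interaction $\Phi$ is \emph{repairable} along $\{G_n\}$ if, whenever configurations $x_n\in A^{V_n}$ violate only $o(|V_n|)$ hard constraints, they can be moved into $\Omega_n$ by changing $o(|V_n|)$ coordinates.
\end{defn}

This holds trivially if $\Phi$ is finite-valued. It also holds for independent sets, for colourings with at least $d+1$ colours, and for every interaction with strong spatial mixing (Lemma~\ref{ssm}).

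\begin{theorem}\label{main}
Assume that $\mu_n\xrightarrow{lw^*}\mu$, where $\mu$ is a tail-trivial Gibbs state for $\Phi$. Then
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac1{|V_n|}H(\mu_n)\leq f(\mu)\leq H_{perc}(\mu).
\end{equation}
If $\Phi$ is finite-valued, or more generally repairable, then
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1{|V_n|}H(\mu_n)=f(\mu).
\end{equation}
\end{theorem}

Under strong spatial mixing the two entropies in \eqref{limsup} therefore agree. In general they do not. In Proposition~\ref{parity} we give a finite-valued interaction with a unique Gibbs state for which $f(\mu)<H_{perc}(\mu)$. So the formula of \cite{AP} does not extend even to the whole uniqueness regime.

Theorem~\ref{main} comes from a statement about arbitrary measures on $A^{V_n}$. A \emph{local rule} $\alpha$ computes the spin at each vertex from i.i.d.\ labels within a bounded distance. It produces a law $\alpha_T$ on $A^{\Gamma}$ and a law $\alpha_n$ on $A^{V_n}$. Put
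\begin{equation}\label{h}
h(\alpha)=\inf_{\{G_n\}}\ \liminf_{n\to\infty}\frac1{|V_n|}H(\alpha_n),
\end{equation}
where the infimum is over all sequences which converge locally to $T_d$.

\begin{theorem}\label{sofic}
Let $\mu$ be an invariant tail-trivial measure on $A^\Gamma$ which is either a Markov chain or a Gibbs state for an invariant finite-range interaction. Hard constraints are allowed.
\begin{enumerate}[(a)]
\item If measures $\nu_n$ on $A^{V_n}$ converge to $\mu$ on average, then
\[\limsup_{n\to\infty}|V_n|^{-1}H(\nu_n)\leq f(\mu).\]
\item There are local rules $\alpha^{(i)}$ with $\alpha^{(i)}_T\to\mu$ and $h(\alpha^{(i)})\to f(\mu)$.
\end{enumerate}
Consequently the upper and lower sofic entropies of $\mu$ along every $\{G_n\}$ are equal to $f(\mu)$.
\end{theorem}

The closest earlier results fall into two groups. The first treats arbitrary graph sequences under stronger hypotheses on the model. Alpeev \cite{Alp} proved the percolative formula over sofic groups under Dobrushin's condition, and for attractive interactions with a unique Gibbs state. He also identified its value with $f$ for free groups. Brice\~no \cite{Bri} treated strong spatial mixing over sofic groups. Dembo, Montanari and Sun \cite{DMS} obtained the Bethe free energy by interpolating through regimes of uniqueness. Some special models are understood beyond uniqueness, such as the plus and minus states of the Ising ferromagnet \cite{DM,Shr3}.

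The second group assumes only tail triviality, but treats random graphs. Using the second moment method, Shriver \cite{Shr2,Shr3,Shr4} showed that a tail-trivial Gibbs state of a finite-valued nearest-neighbour interaction has sofic entropy $f(\mu)$ along a \emph{typical} sequence of random regular graphs. Theorem~\ref{sofic} replaces `typical' by `every'.

Part (b) shows in particular that $\mu$ is a weak limit of factors of i.i.d. For the free state of the Ising ferromagnet a stronger statement of this kind is known. Following \cite{NSZ}, the preprint \cite{OAI} shows that it is itself a factor of i.i.d.\ whenever it is tail-trivial. We do not use that result.

We prove (a) by deleting the edges of $G_n$ and resampling the spins near each deleted edge. For (b) we follow a path of Markov chains from a product measure to $\mu$, solving a penalized entropy maximization problem over local rules at each step. The maximizers are Gibbs states. The central point is a rigidity property, Proposition~\ref{rigid}, which forces their edge marginals to lie exactly on the path. Section~\ref{sec:egs} contains examples, and an extension to limits in which finitely many phases coexist.

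\section{Cayley graphs, Markov chains and local rules}\label{sec:prelim}

\subsection{Graphs and convergence}

The tree $T_d$ has vertex set $\Gamma$ and edges $\{g,gs\}$ for $s\in S$. The \emph{branches} at a vertex are the $d$ components of its complement. Each $G_n$ is given by a right action of $\Gamma$ on $V_n$, and has edges $\{v,vs\}$. A vertex $v$ is \emph{$r$-good} if $g\mapsto vg$ is injective on $B_r$. Local convergence to $T_d$ means that, for each $r$, all but $o(|V_n|)$ vertices are $r$-good.

For $x\in A^{V_n}$ let $\Pi_vx=(x_{vg})_{g\in\Gamma}$. We use the same notation for translations of $A^\Gamma$. Measures $\nu_n$ on $A^{V_n}$ converge to $\mu$ in the \emph{local weak$^*$} sense if each weak$^*$ neighbourhood of $\mu$ contains $(\Pi_v)_*\nu_n$ for all but $o(|V_n|)$ vertices $v$. They converge \emph{on average} if $|V_n|^{-1}\sum_v(\Pi_v)_*\nu_n\to\mu$, which is a weaker condition.

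The \emph{empirical distribution} of $x$ is $|V_n|^{-1}\sum_v\delta_{\Pi_vx}$. Let $N_n(\mathcal{O})$ count the configurations whose empirical distribution lies in $\mathcal{O}$. The upper \emph{sofic entropy} of $\mu$ along $\{G_n\}$ is the infimum, over open $\mathcal{O}\ni\mu$, of $\limsup_n|V_n|^{-1}\log N_n(\mathcal{O})$. The lower sofic entropy uses $\liminf$ instead.

The interaction $\Phi$ assigns a value $\Phi(x_\Lambda)$ to patterns on sets $\Lambda\subset\Gamma$ of diameter at most some fixed $l$. Put
\[
U(x)=\sum_{\Lambda\ni\phi}|\Lambda|^{-1}\Phi(x_\Lambda),\qquad U_n(x)=\sum_{v\in V_n}U(\Pi_vx),\qquad \mu_n(x)=Z_n^{-1}e^{U_n(x)}.
\]
A hard constraint is violated at $v$ if $U(\Pi_vx)=-\infty$. Let $\Omega\subseteq A^\Gamma$ consist of the configurations with no violations. Gibbs states are the measures on $\Omega$ which satisfy the Dobrushin--Lanford--Ruelle equations \cite{Geo}.

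\subsection{Markov chains}

Consider tuples $W=(W_s)_{s\in S}$ of real functions on $A^2$ such that $W_{s^{-1}}(a,b)=W_s(b,a)$. We give them the inner product
\[
\langle W,Q\rangle=\frac12\sum_{s\in S}\sum_{a,b\in A}W_s(a,b)Q_s(a,b).
\]
Such a tuple also defines a nearest-neighbour interaction, with the term $W_s(x_g,x_{gs})$ on the edge $\{g,gs\}$.

Let $\cP$ be the convex set of those tuples $P$ which consist of probability measures whose marginals all equal one measure $\pi$. An invariant measure $\nu$ has edge marginals $P(\nu)\in\cP$. Writing $I(P_s)$ for mutual information, we have $F_0(\nu)=F(P(\nu))$, where
\[
F(P)=H(\pi)-\frac12\sum_{s}I(P_s)=(1-d)H(\pi)+\frac12\sum_sH(P_s).
\]

An invariant measure $\mu$ is a \emph{Markov chain} if the branches at $\phi$ are independent given $\sigma_\phi$. There is exactly one for each $P\in\cP$. Its marginal on a finite subtree $\Lambda$ is
\begin{equation}\label{product}
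\mu_\Lambda(x)=\prod_{g\in\Lambda}\pi(x_g)\prod_{\{g,gs\}\subseteq\Lambda}\psi_s(x_g,x_{gs}),\qquad \psi_s(a,b)=\frac{P_s(a,b)}{\pi(a)\pi(b)}.
\end{equation}
If $P$ has positive entries, then this chain is a Gibbs state for
\begin{equation}\label{WP}
W^P_s(a,b)=\log\psi_s(a,b)+\tfrac1d\log\pi(a)+\tfrac1d\log\pi(b),
\end{equation}
and direct differentiation shows that the derivative of $F$ at $P$, along $\cP$, is $-\langle W^P,\cdot\,\rangle$.

The next lemma is due to Bowen \cite{Bow3} in the case of free groups.

\begin{lemma}\label{markov}
For invariant $\nu$, the sequence $F_r(\nu)$ is non-increasing, and $f(\nu)=F_0(\nu)$ if and only if $\nu$ is a Markov chain.
\end{lemma}

\begin{proof}
Let $b_r=H(\sigma_{B_r})$ and $c_r=\frac12\sum_sH(\sigma_{B_r\cup sB_r})$. We have $B_{r+1}\cap sB_{r+1}=B_r\cup sB_r$ and $B_{r+1}=\bigcup_s(B_r\cup sB_r)$. Submodularity of entropy gives
\[
c_{r+1}\leq d\,b_{r+1}-c_r,\qquad b_{r+1}\leq 2c_r-(d-1)b_r.
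\]
These say that $F_{r+1}\leq b_{r+1}-c_r\leq F_r$. Both are equalities for a Markov chain.

Conversely, if $f(\nu)=F_0(\nu)$ then equality holds for all $r$, so $b_r$ is determined by $b_0$ and $c_0$. Hence $H(\nu_{B_r})=H(\nu^*_{B_r})$, where $\nu^*$ is the Markov chain with edge marginals $P(\nu)$. By \eqref{product}, the difference of these two entropies is the relative entropy of $\nu_{B_r}$ with respect to $\nu^*_{B_r}$. So $\nu=\nu^*$.
\end{proof}

For a configuration $\sigma$ on $\Gamma$ or $V_n$, let $\hat\sigma_v=(\sigma_{vg})_{g\in B_l}$.

\begin{lemma}\label{recode}
If $\mu$ is an invariant tail-trivial Gibbs state for $\Phi$, then the law $\hat\mu$ of $\hat\sigma$ is a tail-trivial Markov chain, and $f(\mu)=f(\hat\mu)=F_l(\mu)$.
\end{lemma}

\begin{proof}
No set of diameter at most $l$ meets two branches at $\phi$ outside $B_l$. So the branches are independent given $\sigma_{B_l}$ and $\sigma_{B_R^c}$, for any $R>l$. By tail triviality and backward martingale convergence, the probability of each cylinder set given $\sigma_{B_R^c}$ tends almost surely to its unconditional probability. Hence the branches are independent given $\sigma_{B_l}=\hat\sigma_\phi$ alone.

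On each branch, $\hat\sigma$ is a function of $\sigma_{B_l}$ and of $\sigma$ on that branch. So $\hat\mu$ is a Markov chain, and it has the same tail as $\mu$. Since $F_r(\hat\mu)=F_{r+l}(\mu)$, the last claim follows from Lemma~\ref{markov}.
\end{proof}

\subsection{Local rules}

Formally, a local rule is a measurable map $\alpha:[0,1]^{B_r}\to A$ for some $r$. Given i.i.d.\ uniform labels $\xi_v$, it sets $\sigma_v=\alpha((\xi_{vg})_{g\in B_r})$. Clearly $\alpha_n\xrightarrow{lw^*}\alpha_T$. Distant spins are independent, so by Chebyshev's inequality the empirical distribution of a sample from $\alpha_n$ converges to $\alpha_T$ in probability.

Let $\cL$ be the class of weak$^*$ limits of measures $\alpha_T$, over any finite alphabet. It is closed under finite-valued equivariant factor maps, since these can be approximated by local ones. For the alphabet $A$, let
\[
\cK=\text{the closure of }\big\{(\alpha_T,h(\alpha)):\ \alpha\text{ is a local rule}\big\}.
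\]
This is a compact set of pairs $(\nu,h)$, with $\nu\in\cL$ and $0\leq h\leq\log|A|$.

We need three facts about these objects. The first is the first moment bound of \cite{Bow2}; see also \cite{BS}. The \emph{edge statistics} of a configuration are the edge marginals of its empirical distribution.

\begin{lemma}\label{first}
There is a sequence $\{G_n\}$, converging locally to $T_d$, with the following property. For each finite alphabet, the number of configurations with edge statistics $Q$ is at most $\exp(|V_n|(F(Q)+o(1)))$, uniformly in $Q$. Consequently $h\leq f(\nu)$ for all $(\nu,h)\in\cK$.
\end{lemma}

\begin{proof}
On $N=2n$ vertices, let the generators act by independent uniform permutations in the free case, and by independent uniform perfect matchings in the other case. These random graphs converge locally to $T_d$ in probability.

At most $e^{NH(\pi)}$ configurations have one-site statistics $\pi$. Fix one of them. A uniform permutation, respectively matching, gives it feasible pair statistics $Q_s=(q_{ab})$ with probability
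\[
\frac{\prod_a(N\pi_a)!^2}{N!\prod_{a,b}(Nq_{ab})!},\qquad\text{respectively}\qquad
\frac{\prod_a(N\pi_a)!}{(N-1)!!\prod_{a<b}(Nq_{ab})!\prod_a(Nq_{aa})!!}.
\]
Up to polynomial factors, these are $e^{-NI(Q_s)}$ and $e^{-NI(Q_s)/2}$. So the expected number of configurations with edge statistics $Q$ is at most $N^{O(1)}e^{NF(Q)}$. There are polynomially many $Q$, so with high probability no count exceeds $e^{NF(Q)+\sqrt N}$. A diagonal argument over alphabet sizes gives the required sequence.

Now apply this to the alphabet $A^{B_r}$. For $\sigma\sim\alpha_n$, the configuration $v\mapsto(\Pi_v\sigma)_{B_r}$ determines $\sigma$, and its edge statistics $Q$ satisfy $F(Q)\to F_r(\alpha_T)$ in probability. So $\alpha_n$ gives probability $1-o(1)$ to a set of size at most $\exp(|V_n|(F_r(\alpha_T)+o(1)))$. Hence $h(\alpha)\leq F_r(\alpha_T)$. This passes to $\cK$ because $F_r$ is continuous.
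\end{proof}

The second fact is Haagerup's inequality \cite{Haa}, transferred to factors of i.i.d.\ as in \cite{LN,BSV}.

\begin{lemma}\label{spectral}
If $\nu\in\cL$, $u\in L^2(\nu)$, and $c$ is a real function on the words of length $k$, then
\[
\Var_\nu\Big(\sum_{|g|=k}c(g)\,u\circ\Pi_g\Big)\leq(k+1)^2\Big(\sum_{|g|=k}c(g)^2\Big)\Var_\nu(u).
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $u$ is a mean-zero function of i.i.d.\ labels. Let $u=\sum_\Lambda u_\Lambda$ be its Hoeffding decomposition, over nonempty finite $\Lambda\subset\Gamma$. Send $u$ to the function
\[
g\mapsto\sum_{\Lambda\ni\phi}|\Lambda|^{-1/2}(u\circ\Pi_{g^{-1}})_\Lambda.
\]
This is an isometry into $\ell^2(\Gamma;L^2)$ which carries translations to the left regular representation. So it suffices to prove $\|c*w\|_2\leq(k+1)\|c\|_2\|w\|_2$ for $w\in\ell^2(\Gamma)$.

Split $c*w$ into $k+1$ parts according to the number $j$ of cancelled letters. Write a reduced word as $x=x_1x_2$ with $|x_1|=k-j$. The $j$th part at $x$ is $\sum_zc(x_1z)w(z^{-1}x_2)$, summed over the words $z$ of length $j$ for which both products are reduced. Apply Cauchy--Schwarz and sum over $x_1$ and $x_2$. This bounds the norm of each part by $\|c\|_2\|w\|_2$.
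\end{proof}

The third fact says that sparse sets in $\cL$ seldom branch. Given $X\subseteq\Gamma$, call a vertex $g$ a \emph{$(J,K)$-fork} if at least three branches at $g$ each contain at least $J$ points of $X$ within distance $K$ of $g$. The proof combines a known bound on the average degree of sparse factors of i.i.d.\ (see \cite{CHV}) with the counting argument of Burton and Keane \cite{BK}.

\begin{lemma}\label{forks}
For each $K$ there are $p_K,C_K>0$ with the following property. If $X$ is a random set of density $p\in(0,p_K)$ whose law lies in $\cL$, then for every $J\geq1$,
\[
\Pr\{\phi\text{ is a $(J,K)$-fork}\}\leq\frac pJ+\frac{C_K\,p}{\log(1/p)}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $X$ is produced by a local rule. Use the graphs of Lemma~\ref{first}, and write $N=|V_n|$. Choose samples $X_n\subseteq V_n$ whose empirical distributions converge to the law of $X$.

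Suppose that a set $Y\subseteq V_n$ has density $y\leq1/2$ and spans $e(Y)$ edges. Let $Q$ be the edge statistics of its indicator, and let $q_s=Q_s(1,1)$. Then $H(Q_s)=(2y-q_s)\log(1/y)+O(y)$ and $\frac12\sum_sq_s=e(Y)/N$. At least one configuration has statistics $Q$, so Lemma~\ref{first} gives
\[
-o(1)\leq F(Q)=\big(y-e(Y)/N\big)\log(1/y)+O(y).
\]
Thus, uniformly in $Y$,
\begin{equation}\label{excess}
e(Y)-|Y|\leq \frac{CyN}{\log(1/y)}+o(N).
\end{equation}

Consider the subgraph induced on the $K$-neighbourhood of $X_n$. Let $Y$ be the union of its components which contain a cycle, so that $y\leq|B_K|p+o(1)$. There are $o(N)$ such components, since for any $r$ each of them either has at least $r$ vertices or contains a vertex which is not $r$-good. By \eqref{excess}, we can turn the subgraph into a forest by deleting $O_K(pN/\log(1/p))+o(N)$ edges.

Discard the forks which are not $K$-good or are within distance $K$ of a deleted edge. Their number obeys a bound of the same form. Removing any remaining fork from the forest leaves three adjacent components, each containing at least $J$ points of $X_n$.

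Root each tree of the forest. Call a vertex heavy if it has at least $J$ descendants in $X_n$, counting itself. Each remaining fork has at least two heavy children. So there are at most as many of them as there are heavy vertices with no heavy child. The latter have disjoint sets of descendants, so they number at most $|X_n|/J$. Divide by $N$ and let $n\to\infty$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Until Subsection~\ref{sub:end}, $\mu$ is a tail-trivial Markov chain with edge marginals $P$ and one-site marginal $\pi$. Thus $f(\mu)=F(P)$, and
\[
\eps_R:=I_\mu\big(\sigma_\phi;\sigma_{B_R\setminus B_{R-1}}\big)\to0\quad\text{as }R\to\infty.
\]

\subsection{The upper bound}

Comparisons of partition functions under local surgery on a graph are familiar from the cavity method; see, for instance, \cite{BG}. Here we delete edges and follow the entropy. Resampling leaves a small correlation across each deleted edge. That correlation is not seen by the local statistics of the remaining graph, so errors do not accumulate.

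\begin{proof}[Proof of Theorem~\ref{sofic}(a) for Markov chains]
Fix $R,N\geq1$, and let $\sigma\sim\nu_n$. Independently of $\sigma$, give the edges of $G_n$ i.i.d.\ uniform labels $c(e)\in\{1,\dots,N\}$. Call an edge \emph{scheduled} if its endpoints are $(2R+2)$-good and no other edge within distance $2R+2$ has the same label.

We perform $N$ rounds. In round $j$, delete the scheduled edges with label $j$. For each endpoint $u$ of one of these edges, let $\Lambda_u$ be the ball of radius $R$ about $u$ in the graph which remains. Let $\partial\Lambda_u$ consist of its vertices at distance exactly $R$ from $u$, and let $\Lambda_u^\circ=\Lambda_u\setminus\partial\Lambda_u$. The sets $\Lambda_u$ of one round are disjoint trees, and we identify them with subtrees of $T_d$. Independently for each $u$, resample the spins in $\Lambda^\circ_u$ from $\mu_{\Lambda_u}(\,\cdot\mid\sigma_{\partial\Lambda_u})$. If the boundary condition has probability zero, use a fixed default value.

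\vspace{5pt}
\emph{Part 1: local statistics.}\quad Run the same procedure on $T_d$, starting from $\mu$. We claim that after each round, given $c$, the spins on any finite connected set $\Lambda$ of the remaining forest have law $\mu_\Lambda$.

To see this, enlarge $\Lambda$ by adding each $\Lambda_u$ of the current round which meets it. The enlarged set $\Lambda^+$ is connected and meets no other $\Lambda_u$. By induction its spins have law $\mu_{\Lambda^+}$ before the round. The neighbours of $\Lambda_u^\circ$ in $\Lambda^+$ all lie in $\Lambda_u$, so by the Markov property each resampling preserves this law. This proves the claim.

The procedure has bounded range, and $\nu_n\to\mu$ on average. So at each stage the joint law of labels and spins around a uniform vertex of $G_n$ converges to the corresponding law on the tree.

\vspace{5pt}
\emph{Part 2: entropy.}\quad Let $\tau$ and $\tau'$ be the configurations before and after a round. For an edge $e=\{u,v\}$ deleted in that round, let $\Lambda_e$, $\Lambda_e^\circ$ and $\partial\Lambda_e$ be the unions of the corresponding sets for $u$ and $v$. Condition on $c$, and let $O$ be the set of vertices which are not resampled. Then
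\[
H(\tau)\leq H(\tau_O)+\sum_eH(\tau_{\Lambda_e^\circ}\mid\tau_{\partial\Lambda_e}),\qquad H(\tau')=H(\tau_O)+\sum_e\E\,h_e,
\]
where $h_e$ is the entropy of the distribution from which $\tau'_{\Lambda_e^\circ}$ is drawn.

Now average over $c$, and group the edges according to the shape of $\Lambda_e$. There are finitely many shapes. Conditional entropy is a concave and continuous function of the joint law, and $h_e$ is a local function. So, by Part 1, each edge $e$ of type $s$ contributes to $H(\tau'\mid c)-H(\tau\mid c)$, on average and up to $o(1)$, at least
\begin{align*}
&H_\mu(\sigma_{\Lambda_u}\mid\sigma_{\partial\Lambda_u})+H_\mu(\sigma_{\Lambda_v}\mid\sigma_{\partial\Lambda_v})-H_\mu(\sigma_{\Lambda_e}\mid\sigma_{\partial\Lambda_e})\\
&\qquad=I_\mu(\sigma_{\Lambda_u};\sigma_{\Lambda_v})-I_\mu(\sigma_{\partial\Lambda_u};\sigma_{\partial\Lambda_v})\ \geq\ I(P_s)-\eps_R.
\end{align*}
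The last step uses the Markov property and the data-processing inequality.

After the final round, the averaged one-site marginal converges to $\pi$. So the final entropy is at most $|V_n|(H(\pi)+o(1))$. Summing over the rounds gives
\[
\limsup_{n\to\infty}\frac1{|V_n|}H(\nu_n)\leq H(\pi)-\frac{\theta_{N,R}}2\sum_{s}\big(I(P_s)-\eps_R\big),
\]
where $\theta_{N,R}$ is the probability that an edge of $T_d$ is scheduled. Let $N\to\infty$, so that $\theta_{N,R}\to1$, and then let $R\to\infty$.
\end{proof}

\subsection{A path of Markov chains}

The lower bound needs more preparation. We may assume that $\pi$ has full support and $|A|\geq2$. For $t\in[0,1]$, let $\mu^t$ be the Markov chain with edge marginals
\[
P^t_s=tP_s+(1-t)\,\pi\otimes\pi.
\]
For $t<1$ these have positive entries.

\begin{lemma}\label{thinned}
For $t<1$, the conditional law of $(\sigma_\phi,\sigma_s)$ under $\mu^t$, given the spins outside $B_R\cup sB_R$, converges in $L^1$ to $P^t_s$ as $R\to\infty$.
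\end{lemma}

\begin{proof}
We can sample $\mu^t$ by taking a bond percolation $\omega$ of density $t$ and placing independent copies of $\mu$ on its clusters. Since $\sigma_\phi$ is independent of $\omega$,
\[
I_{\mu^t}(\sigma_\phi;\sigma_{B_R\setminus B_{R-1}})\leq I(\sigma_\phi;\sigma_{B_R\setminus B_{R-1}}\mid\omega)\leq\eps_R.
\]
Let $m$ and $m'$ be the laws of $\sigma_\phi$ and $\sigma_s$, each conditioned only on the given spins on its own side of the edge. By the bound above, both converge to $\pi$ in probability. By \eqref{product}, the law in question is proportional to $m(a)m'(b)P_s^t(a,b)/(\pi(a)\pi(b))$.
\end{proof}

Let $(M_su)(a)=\E_\mu[u(\sigma_s)\mid\sigma_\phi=a]$, acting on the space $L^2_0(\pi)$ of mean-zero functions. For a reduced word $w=s_1\cdots s_k$ let $M_w=M_{s_1}\cdots M_{s_k}$. Put
\[
a_k=\sum_{|w|=k}\|M_w\|_{HS}^2,
\]
using the Hilbert--Schmidt norm. The following is the Kesten--Stigum bound \cite{KS}, in a form which allows $M_s$ to depend on $s$.

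\begin{lemma}\label{KS}
We have $\lim_ka_k^{1/k}\leq1$.
\end{lemma}

\begin{proof}
The limit $\rho$ exists because $a_{j+k}\leq a_ja_k$. Suppose that $\rho>1$, and choose $\rho_1\in(\sqrt\rho,\rho)$. Since $a_k\rho_1^{-k}\to\infty$, there are infinitely many $k$ such that $a_{k-j}\leq a_k\rho_1^{-j}$ for all $j\leq k$. For such a $k$, choose a unit vector $u\in L_0^2(\pi)$ with $\sum_{|w|=k}\|M_w^*u\|^2\geq a_k/|A|$, and set
\[
X=\sum_{|w|=k}(M_w^*u)(\sigma_w).
\]
Then $\E_\mu[Xu(\sigma_\phi)]\geq a_k/|A|$.

For $j\leq k$ we have $\E_\mu[X\mid\sigma_{B_j}]=\sum_{|v|=j}u_v(\sigma_v)$. Here $u_v=\sum_zM_zM_z^*M_v^*u$, summed over the words $z$ of length $k-j$ for which $vz$ is reduced. So $\|u_v\|\leq a_{k-j}\|M_v^*u\|$. The spins at level $j$ are independent given $\sigma_{B_{j-1}}$, so the $j$th martingale increment of $X$ has variance at most $a_{k-j}^2a_j$. Therefore
\[
\E_\mu X^2\leq\sum_{j=0}^ka_{k-j}^2a_j\leq a_k^2\sum_{j\geq0}a_j\rho_1^{-2j}=Ca_k^2
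\]
with $C<\infty$. So the correlation of $u(\sigma_\phi)$ with a function of the spins at level $k$ is bounded away from zero for infinitely many $k$. This contradicts $\eps_k\to0$.
\end{proof}

\subsection{Rigidity of Gibbs states produced by local rules}

Let $\nu$ be an invariant Gibbs state for a finite-valued nearest-neighbour interaction $W$. We recall its belief propagation messages. They take values in the space $\R^A/\R\mathbf{1}$ of functions modulo constants, with the norm $|z|=\max z-\min z$. Define
\[
\cB_s(z)(a)=\log\sum_be^{W_s(a,b)+z(b)}.
\]
Suppose that $w$ bounds the oscillation of every $W_s$. Then $|\cB_s(z)|\leq w$. The derivative of $\cB_s$ at $z$ is a stochastic matrix with entries at least $e^{-w}e^{z(b)}/\sum_{b'}e^{z(b')}$. So $\cB_s$ is Lipschitz with constant $1-e^{-w}$. Its second derivatives are also bounded.

Write $e=(g,s)$ for the directed edge from $g$ to its \emph{head} $gs$, and $\bar e$ for its reverse. The \emph{children} of $e$ are the edges $(gs,s')$ with $s'\neq s^{-1}$. Let $D_j(e)$ be the set of descendants of $e$ in generation $j$, with $D_0(e)=\{e\}$. There are equivariant tail-measurable \emph{messages} $y_e$ such that
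\begin{gather}
y_e=\cB_s(z_e),\quad\text{where }z_e=\sum_{c\in D_1(e)}y_c,\label{BP}\\
\nu(\sigma_g=a\mid\cT)\propto\exp\sum_{s}y_{g,s}(a),\label{vertex}\\
\nu(\sigma_g=a,\ \sigma_{gs}=b\mid\cT)\propto\exp\big(z_{\bar e}(a)+W_s(a,b)+z_e(b)\big).\label{edge}
\end{gather}
Indeed, suppose first that we condition on the spins outside a large finite subtree instead of on $\cT$. Then these formulas hold with $y_e(a)$ equal to the logarithm of the partition function beyond $g$ in the direction $s$, given $\sigma_g=a$. The law in \eqref{edge} has entries bounded away from zero, and $z_e$ is a continuous function of that law and $W$. So the messages converge as the subtree grows, by the backward martingale theorem.

\begin{prop}\label{rigid}
Fix $t<1$. Let $\nu_i\in\cL$ be Gibbs states for nearest-neighbour interactions $W^i$, where $\nu_i\to\mu^t$ and $W^i\to W^{P^t}$. Then for all large $i$ the messages of $\nu_i$ are almost surely constant, and
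\begin{equation}\label{critical}
\big\langle W^i-W^{P(\nu_i)},\,P'-P''\big\rangle=0\quad\text{for all }P',P''\in\cP.
\end{equation}
\end{prop}

We shall use Lemma~\ref{spectral} to exclude small fluctuations of the messages, and Lemma~\ref{forks} to exclude large fluctuations on a sparse set.

\begin{proof}
We usually omit the index $i$. Asymptotic notation refers to $i\to\infty$ with all other parameters fixed. For an equivariant random field $x=(x_e)$, let $\|x\|^2=\frac1d\sum_s\E|x_{\phi,s}|^2$. The probability of a property of edges is likewise evaluated at $(\phi,s)$ with $s$ uniform. By Cauchy--Schwarz, the field $e\mapsto\sum_{c\in D_j(e)}|x_c|$ has norm at most $d^j\|x\|$.

\vspace{5pt}
\emph{Part 1: linearization.}\quad Let $\rho_i^R$ be the conditional law of $(\sigma_\phi,\sigma_s)$ under $\nu_i$, given the spins outside $B_R\cup sB_R$. It is a local function which depends continuously on $W^i$, and its conditional expectation given $\cT$ is the law in \eqref{edge}. By Lemma~\ref{thinned},
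\[
\lim_{R\to\infty}\lim_{i\to\infty}\E_{\nu_i}\|\rho_i^R-P_s^t\|_{TV}=0.
\]
So the law in \eqref{edge} converges to $P_s^t$ in probability. Comparison with \eqref{WP} shows that $z_e\to\frac{d-1}d\log\pi$, and hence $y_e\to\frac1d\log\pi$, in probability.

Let $\bar y_s=\E y_{\phi,s}$, $x_{g,s}=y_{g,s}-\bar y_s$ and $\eps=\|x\|$. There is a constant $C_0$ with $|x_e|\leq C_0$, so $\eps\to0$. We must show that $\eps=0$ for large $i$. Suppose not, and pass to a subsequence along which $\eps>0$.

Since $x$ has mean zero, Taylor's theorem and \eqref{BP} give
\[
\cB_s\Big(\sum_{s'\neq s^{-1}}\bar y_{s'}\Big)=\bar y_s+O(\eps^2).
\]
Let $\beta<1$ be a common Lipschitz constant for the maps $\cB_s$, for all $i$. It follows that for each $j$,
\begin{equation}\label{lipschitz}
|x_e|\leq\beta^j\sum_{c\in D_j(e)}|x_c|+O(\eps^2).
\end{equation}

Identify $\R^A/\R\mathbf{1}$ with $L_0^2(\pi)$. For the interaction $W^{P^t}$, the derivative of $\cB_s$ at $\frac{d-1}d\log\pi$ is $tM_s$. Define $(Lx)_e=tM_s\sum_{c\in D_1(e)}x_c$ for $e=(g,s)$. Expanding the $k$-fold iterate of \eqref{BP} about $\bar y$ gives
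\begin{equation}\label{taylor}
|x_e-(L^kx)_e|\leq C_k\sum_{c\in D_k(e)}\big(|x_c|+o(1)\big)|x_c|+O(\eps^2).
\end{equation}
Here $C_k$ does not depend on $i$, and the error terms in \eqref{lipschitz} and \eqref{taylor} are deterministic.

For any field $u$, we have $(L^ku)_{\phi,s}=t^k\sum_{s'}\sum_wM_wu_{w,s'}$. The inner sum is over the words $w$ of length $k$ which begin with $s$ and for which $ws'$ is reduced. Suppose that $u$ is equivariant and that each $u_{\phi,s}$ has mean zero. Applying Lemma~\ref{spectral} to each matrix entry gives
\[
\|L^ku\|\leq C(k+1)\,t^k\sqrt{a_k}\,\|u\|,
\]
where $C$ depends only on $d$ and $\pi$. By Lemma~\ref{KS} and the assumption $t<1$, we can fix $k\geq1$ so that $\|L^ku\|\leq\frac14\|u\|$ for all such $u$.

Fix $\eta>0$ with $C_kd^k\eta\leq\frac14$. Call an edge \emph{large} if $|x_e|>\eta$. Let $p$ be the probability of being large, so that $p\leq\eps^2/\eta^2$.

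\vspace{5pt}
\emph{Part 2: edges with no large descendants nearby.}\quad Let $x^{(N)}_e=x_e$ if $e$ has no large descendant in generations $0,\dots,N$, and let $x^{(N)}_e=0$ otherwise. Then $|x^{(N)}_e|\leq\eta$. Also $x^{(N)}_e\neq x_e$ with probability at most $d^{N+1}p$, so the means of $x^{(N)}$ are $O(\eps^2)$.

If $x_e^{(N+k)}\neq0$, then $x=x^{(N)}$ on $D_k(e)$. So \eqref{taylor} gives
\[
|x_e^{(N+k)}|\leq|(L^kx^{(N)})_e|+C_k(\eta+o(1))\sum_{c\in D_k(e)}|x_c^{(N)}|+O(\eps^2).
\]
Subtracting the means from $x^{(N)}$ changes the first term by $O(\eps^2)$. By the choice of $k$ and $\eta$, we obtain $\|x^{(N+k)}\|\leq\frac12\|x^{(N)}\|+o(\eps)$. Hence
\begin{equation}\label{decay}
\limsup_{i\to\infty}\|x^{(N)}\|/\eps\leq2^{-\lfloor N/k\rfloor}.
\end{equation}

\vspace{5pt}
\emph{Part 3: edges with few large descendants.}\quad Fix $J\geq1$. Choose integers $0=K_0<K_1<\dots<K_J$ so that the gaps $N_j=K_{j+1}-K_j-1$ satisfy $d^{K_j}2^{-\lfloor N_j/k\rfloor}\leq J^{-2}$. Call $e$ \emph{rich} if, for each $j<J$, it has a large descendant in some generation in $[K_j,K_{j+1})$. Otherwise call it \emph{poor}. Let $x'_e=x_e$ if $e$ is poor, and $x'_e=0$ if $e$ is rich.

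If $e$ is poor, then $x=x^{(N_j)}$ on $D_{K_j}(e)$ for some $j$. So by \eqref{lipschitz},
\[
|x'_e|\leq\sum_{j<J}\ \sum_{c\in D_{K_j}(e)}|x_c^{(N_j)}|+O(\eps^2).
\]
Together with \eqref{decay}, this gives
\begin{equation}\label{poor}
\limsup_{i\to\infty}\|x'\|/\eps\leq1/J.
\end{equation}

\vspace{5pt}
\emph{Part 4: large edges are negligible.}\quad Fix $m\geq1$, independent of $J$, with $2C_0\beta^m\leq\eta/3$. Suppose that $e=(g,s)$ is large. There are two cases.

First, $D_m(e)$ may contain at most two rich edges. Then \eqref{lipschitz} gives $\sum_{c\in D_m(e)}|x'_c|\geq\eta/3$ once $i$ is large. This has probability at most $9\eta^{-2}d^{2m}\|x'\|^2$.

Second, $D_m(e)$ may contain three rich edges. Their heads are distinct vertices at distance $m+1$ from $g$. So their median $v$ is within distance $m$ of $g$, and the three heads, with the subtrees beyond them, lie in three different branches at $v$. Let $X$ be the set of heads of large edges. Each of the three subtrees contains $J$ points of $X$ within distance $K=K_J+2m$ of $v$. So $v$ is a $(J,K)$-fork. The set $X$ is a factor of $\nu_i$, so its law lies in $\cL$. Its density is at most $dp$, which tends to $0$. By Lemma~\ref{forks}, this case has probability at most $|B_m|\,dp\,(1/J+o(1))$.

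Add the two cases, and use \eqref{poor} and $p\leq\eps^2/\eta^2$. This gives
\[
\limsup_{i\to\infty}\frac p{\eps^2}\leq\frac{9d^{2m}}{\eta^2J^2}+\frac{d\,|B_m|}{\eta^2J}.
\]
Since $J$ is arbitrary, $p=o(\eps^2)$. Therefore $\|x-x^{(k)}\|^2\leq C_0^2d^{k+1}p=o(\eps^2)$. Now \eqref{decay} gives $\eps\leq\eps/2+o(\eps)$, a contradiction. So $y_{g,s}=\bar y_s$ almost surely for all large $i$.

\vspace{5pt}
\emph{Part 5: proof of \eqref{critical}.}\quad Let $\pi_i$ be the one-site marginal of $\nu_i$. By \eqref{vertex}, we can choose representatives with $\sum_s\bar y_s=\log\pi_i$. Put $u_s=\frac1d\log\pi_i-\bar y_s$, so that $\sum_su_s=0$. By \eqref{edge} and \eqref{WP}, there are constants $c_s$ such that
\[
W_s^{P(\nu_i)}(a,b)-W_s^i(a,b)=u_s(a)+u_{s^{-1}}(b)+c_s.
\]
All marginals of the signed measures $P_s'-P_s''$ equal one signed measure $\delta$ of total mass zero. So the inner product of the right-hand side with $P'-P''$ is $\sum_s\sum_au_s(a)\delta(a)=0$.
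\end{proof}

\subsection{The lower bound}

Gibbs states in $\cL$ arise from a variational problem. The next lemma is a version for local rules of the Lanford--Ruelle theorem. Versions for sofic entropy appear in \cite{Shr1,BM}.

\begin{lemma}\label{LR}
Let $\Theta:\cP\to\R$, and suppose that $(\nu,h)$ maximizes $h+\Theta(P(\nu))$ over $\cK$. If $\Theta$ is differentiable at $P(\nu)$ with derivative $\langle W,\cdot\,\rangle$, then $\nu$ is a Gibbs state for $W$.
\end{lemma}

\begin{proof}
Let $\kappa_v(a)\propto\exp\sum_sW_s(a,\sigma_{vs})$ be the single-site Gibbs kernel. Fix $r\geq1$ and $p\in(0,1)$. Given a local rule $\alpha$, define another rule $\alpha'$ as follows. Run $\alpha$, and mark the vertices independently with probability $p$. Call a marked vertex active if no other vertex within distance $r$ is marked. Resample the spin at each active vertex $v$ from $\kappa_v$. On the tree, a vertex is active with probability $q=p(1-p)^{|B_r|-1}$.

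On $G_n$, vertices near short cycles affect entropies by only $o(|V_n|)$. Condition on the set $\Lambda$ of active vertices, which is independent of $\sigma\sim\alpha_n$. The new configuration has entropy $H(\sigma_{\Lambda^c})+\sum_{v\in\Lambda}\E H(\kappa_v)$, whereas
\[
H(\sigma)\leq H(\sigma_{\Lambda^c})+\sum_{v\in\Lambda}H(\sigma_v\mid\sigma_{vB_r\setminus\{v\}}).
\]
Removing the conditioning can only increase the new entropy. So
\begin{equation}\label{gain}
h(\alpha')\geq h(\alpha)+q\big(\E H(\kappa_\phi)-H(\sigma_\phi\mid\sigma_{B_r\setminus\{\phi\}})\big),
\end{equation}
with the last terms computed under $\alpha_T$.

Active vertices are never adjacent, so $P(\alpha'_T)=P(\alpha_T)+qQ$. Here $Q$ does not depend on $p$, depends continuously on $\alpha_T$, and satisfies
\[
\langle W,Q\rangle=\E\sum_s\big(W_s(\sigma'_\phi,\sigma_s)-W_s(\sigma_\phi,\sigma_s)\big)=-\E H(\kappa_\phi)-\E\log\kappa_\phi(\sigma_\phi),
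\]
where $\sigma'_\phi$ is drawn from $\kappa_\phi$.

Let $(\alpha_T,h(\alpha))\to(\nu,h)$, and take a limit point of $(\alpha'_T,h(\alpha'))$ in $\cK$. Compare it with the maximizer, divide by $q$, and let $p\to0$. By \eqref{gain}, we obtain
\[
-\E_\nu\log\kappa_\phi(\sigma_\phi)-H_\nu(\sigma_\phi\mid\sigma_{B_r\setminus\{\phi\}})\leq0.
\]
The left-hand side is the expected relative entropy of $\nu(\sigma_\phi\in\cdot\mid\sigma_{B_r\setminus\{\phi\}})$ with respect to $\kappa_\phi$. So these two laws agree, for every $r$. Thus $\nu$ has the single-site conditional distributions prescribed by $W$. For a positive specification, this implies that $\nu$ is a Gibbs state \cite[Theorem~1.33]{Geo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sofic}(b) for Markov chains]
For $t\in[0,1]$ define
\begin{equation}\label{E}
\cE(t)=\min_{(\nu,h)\in\cK}\Big\{F(P(\nu))-h+\|P(\nu)-P^t\|^2\Big\},
\end{equation}
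using the norm of the inner product on tuples. This is a continuous function of $t$. By Lemmas~\ref{first} and~\ref{markov}, we have $h\leq f(\nu)\leq F(P(\nu))$ on $\cK$. So the expression in braces is nonnegative. By the case of equality in Lemma~\ref{markov}, it can vanish only at $(\mu^t,F(P^t))$. It therefore suffices to prove that $\cE(1)=0$. Independent spins give $\cE(0)=0$.

Fix $t_*<1$. We first prove the following.
\begin{quote}
\emph{There is $\delta>0$ such that, if $t\leq t_*$ and $\cE(t)<\delta$, then every minimizer in \eqref{E} satisfies $P(\nu)=P^t$.}
\end{quote}
If not, there are $t_i\to t\leq t_*$ with $\cE(t_i)\to0$, and minimizers $(\nu_i,h_i)$ with $P(\nu_i)\neq P^{t_i}$. At any limit point of these minimizers, the expression in braces for $t$ vanishes. So $\nu_i\to\mu^t$. In particular $P(\nu_i)$ has positive entries for large $i$. Apply Lemma~\ref{LR} with $\Theta=-F-\|\cdot-P^{t_i}\|^2$. It shows that $\nu_i$ is a Gibbs state for
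\[
W^i=W^{P(\nu_i)}-2\big(P(\nu_i)-P^{t_i}\big).
\]
These interactions converge to $W^{P^t}$, so Proposition~\ref{rigid} applies. Taking $P'=P(\nu_i)$ and $P''=P^{t_i}$ in \eqref{critical} gives $\|P(\nu_i)-P^{t_i}\|^2=0$ for large $i$. This contradiction proves the claim.

Suppose now that $t\leq t_*$ and $\cE(t)<\delta$. Use a minimizer at $t$ as a competitor at any other $t'$. By the claim, there is no linear term in the resulting bound:
\[
\cE(t')\leq\cE(t)+C(t'-t)^2,\qquad C=\|P^1-P^0\|^2.
\]
Let $N>C/\delta$. By induction, $\cE(jt_*/N)\leq Cj/N^2<\delta$ for $j=0,\dots,N$. Letting $N\to\infty$ gives $\cE(t_*)=0$. Finally let $t_*\to1$.
\end{proof}

\subsection{Completion of the proofs}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{sofic}]
Let $\mu$ be a tail-trivial Gibbs state, and let $\hat\mu$ be the Markov chain of Lemma~\ref{recode}. The map $\sigma\mapsto\hat\sigma$ is local and injective, so (a) for $\hat\mu$ implies (a) for $\mu$.

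For (b), take the local rules provided for $\hat\mu$. If $\tau$ is the output of one of them, let $\sigma_v$ be the central coordinate of $\tau_v$. This is again a local rule. On the tree, the probability that $\hat\sigma_\phi\neq\tau_\phi$ tends to $0$ along the sequence of rules. By Fano's inequality at each vertex, the loss in $h$ on passing from $\tau$ to $\sigma$ also tends to $0$.

It remains to compute the sofic entropies. If $\alpha_T$ lies in an open set $\mathcal{O}$, then with high probability so does the empirical distribution of a sample from $\alpha_n$. Hence $\liminf_n|V_n|^{-1}\log N_n(\mathcal{O})\geq h(\alpha)$, and by (b) the lower sofic entropy is at least $f(\mu)$.

Suppose that the upper sofic entropy exceeded $f(\mu)+\delta$ for some $\delta>0$. Along a subsequence, there would be convex neighbourhoods $\mathcal{O}_n$ shrinking to $\mu$ with $\log N_n(\mathcal{O}_n)\geq(f(\mu)+\delta)|V_n|$. The uniform measures on the configurations counted by $N_n(\mathcal{O}_n)$ would contradict (a).
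\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first inequality in \eqref{limsup} follows from Theorem~\ref{sofic}(a).

Take the rules of Theorem~\ref{sofic}(b), and let $\nu_n=\alpha_n^{(i_n)}$, where $i_n\to\infty$ slowly. Then $\nu_n\xrightarrow{lw^*}\mu$ and $|V_n|^{-1}H(\nu_n)\to f(\mu)$. The proof of \eqref{AP} in \cite[Section~3]{AP} uses only the chain rule and local weak$^*$ convergence, so it applies to $\nu_n$. This gives $f(\mu)\leq H_{perc}(\mu)$.

Now assume that $\Phi$ is repairable. Since $\mu$ is supported on $\Omega$, a sample from $\nu_n$ violates $o(|V_n|)$ constraints with high probability. Move it to a nearest point of $\Omega_n$ in Hamming distance, and let $\nu_n'$ be the resulting law. This changes $o(|V_n|)$ coordinates in expectation. So $\nu'_n\to\mu$ on average, and $H(\nu_n')\geq H(\nu_n)-o(|V_n|)$ by Fano's inequality.

On $\Omega_n$ and $\Omega$, the function $U$ agrees with a finite-valued local function. So the energy per site converges to $\int U\,d\mu$ under both $\nu'_n$ and $\mu_n$. The variational principle $\log Z_n\geq H(\nu_n')+\int U_n\,d\nu_n'$ now gives
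\begin{equation}\label{free}
\liminf_{n\to\infty}\frac1{|V_n|}\log Z_n\geq f(\mu)+\int U\,d\mu.
\end{equation}
Since $H(\mu_n)=\log Z_n-\int U_n\,d\mu_n$, this proves \eqref{limit}.
\end{proof}

The proof of \eqref{free} did not use the convergence of $\mu_n$. So for a repairable interaction, \emph{every} invariant tail-trivial Gibbs state bounds the free energy from below. We do not know whether repairability can be dropped from \eqref{limit}.

\section{Examples}\label{sec:egs}

\subsection{Uniqueness and strong spatial mixing}

If a finite-valued interaction has a unique Gibbs state $\mu$, then $\mu$ is tail-trivial and $\mu_n\xrightarrow{lw^*}\mu$ along every sequence $\{G_n\}$. So \eqref{limit} holds with no further hypothesis, and in particular with no assumption about other temperatures or fields.

We next check that Theorem~\ref{main} covers all the cases of equality in \cite{AP}, including those with hard constraints. There, strong spatial mixing means the following. Add an arbitrary finite external field to $\Phi$, and compare the laws of $\sigma_\phi$ in $B_r$ under two boundary conditions taken from $\Omega$. Then the difference tends to $0$ as $r\to\infty$, uniformly in the field and the boundary conditions. The repair argument below is related to Brice\~no's use of topological strong spatial mixing \cite{Bri}.

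\begin{lemma}\label{ssm}
If $\Phi$ has strong spatial mixing, then it has a unique Gibbs state and is repairable.
\end{lemma}

\begin{proof}
By sending fields to infinity, we get the same uniform estimate after conditioning on a finite pattern which is compatible with both boundary conditions. So two Gibbs states which both charge a pattern assign the same conditional law to any further spin. By induction on the size of the pattern, they are equal.

Fix $r$ for which the differences of probabilities in the definition are at most $1/2$. Let $\xi,\zeta\in\Omega$ with $\xi_\phi\neq\zeta_\phi$, and let $I=\{g\in B_r:\xi_g=\zeta_g\}$. Add a field $c^2$ in favour of $\xi_g$ at each $g\in I$, and a field $c$ in favour of $\xi_\phi$ at $\phi$. Let $c\to\infty$. Under the boundary condition $\xi$, the root takes the value $\xi_\phi$ with probability tending to $1$. So under $\zeta$ it does so with probability at least $1/2-o(1)$. Under $\zeta$, the spins in $I$ also agree with $\xi$ with probability tending to $1$. Hence we can modify $\zeta$ inside $B_r$, staying in $\Omega$, so that it agrees with $\xi$ on $I\cup\{\phi\}$.

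Suppose that $x_n$ violates $o(|V_n|)$ constraints. By compactness, a pattern on $B_r$ extends to $\Omega$ if it extends without violations to a sufficiently large ball. So all but $o(|V_n|)$ vertices $v$ are $(r+2l)$-good and have the property that $(\Pi_vx_n)_{B_r}$ extends to some $\xi\in\Omega$. Start from any $x'\in\Omega_n$, and visit these vertices in turn. At each of them, apply the modification above with $\zeta=\Pi_vx'$, and copy the result to $vB_r$. This keeps $x'$ in $\Omega_n$, creates agreement with $x_n$ at $v$, and destroys no earlier agreement.
\end{proof}

\subsection{Ising model}

The free Ising state is the symmetric Markov chain on $\{\pm1\}$ with edge correlation $\theta\in(-1,1)$. It is tail-trivial if and only if $(d-1)\theta^2\leq1$ \cite{BRZ}, whereas uniqueness requires $(d-1)|\theta|\leq1$. Throughout the larger range, Theorem~\ref{sofic} shows that its sofic entropy along every sequence is
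\[
\Big(1-\frac d2\Big)\log2+\frac d2\,H\Big(\frac{1+\theta}2,\frac{1-\theta}2\Big).
\]
Bowen \cite{Bow4} asked whether the sofic entropy of the Ising model depends on the approximation, and this answers the question in that range. For free groups and $(d-1)\theta^2>1$, Shriver \cite{Shr4} showed that the sofic entropy along a typical random sequence is $-\infty$. So the hypothesis of Theorem~\ref{sofic} is sharp for this family.

\subsection{Independent sets}

This model is repairable, since we can vacate both endpoints of each violated edge. Uniqueness, and with it strong spatial mixing, fails above the activity $(d-1)^{d-1}/(d-2)^d\sim e/d$. By contrast, Bhatnagar, Sly and Tetali \cite{BST} proved that the automorphism-invariant Markov chain of the model is tail-trivial for activities
\[
\lambda<\frac{(\log2-o(1))\log^2d}{2\log\log d}.
\]
In this range, \eqref{free} shows that the Bethe prediction is a lower bound for the free energy along every sequence $\{G_n\}$. Also, \eqref{limit} holds along every sequence for which $\mu_n$ converges to this chain.

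At the top of the range, the density of occupied vertices is
\[
\big(\log d+\log\log d-\log\log\log d-O(1)\big)/d.
\]
By Theorem~\ref{sofic}(b) and the repair step, there are local rules which produce independent sets of this density.

\subsection{Coexisting phases}

At low temperature the limit may be a mixture. For example, the Ising ferromagnet converges to the average of its plus and minus states \cite{MMS}. Our argument extends to this situation.

\begin{prop}
Let $\Phi$ be repairable, and suppose that $\mu_n\xrightarrow{lw^*}\sum_j\rho_j\mu^{(j)}$, a finite mixture of distinct invariant tail-trivial Gibbs states. Then
\[
\lim_{n\to\infty}\frac1{|V_n|}H(\mu_n)=\sum_j\rho_jf(\mu^{(j)}).
\]
\end{prop}

\begin{proof}
For the lower bound, average the inequalities \eqref{free} for the states $\mu^{(j)}$, and subtract the energy.

For the upper bound, Lemma~\ref{recode} lets us assume that the $\mu^{(j)}$ are Markov chains. They are mutually singular, so local functions can identify $j$ with arbitrarily small error. Using such functions with slowly increasing range, we obtain labels $\lambda=(\lambda_v)_{v\in V_n}$ from $\sigma\sim\mu_n$. The pair $(\lambda,\sigma)$ converges on average to the process in which, with probability $\rho_j$, we have $\lambda\equiv j$ and $\sigma\sim\mu^{(j)}$.

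The set of vertices which have a neighbour with a different label has expected size $o(|V_n|)$. The labelling is determined by this set, the labels on it, and one label from each of the $o(|V_n|)$ components of $G_n$. So $H(\lambda)=o(|V_n|)$.

Now follow the proof of Theorem~\ref{sofic}(a), with three changes. Condition on $(c,\lambda)$ in place of $c$. Resample $\Lambda_u^\circ$ using $\mu^{(\lambda_u)}$. Group vertices and edges by their $\lambda$-labels as well as by shape. On the tree, Part 1 applies to each $\mu^{(j)}$ separately. Part 2 then gives $\limsup_n|V_n|^{-1}H(\sigma\mid\lambda)\leq\sum_j\rho_jf(\mu^{(j)})$.
\end{proof}

\subsection{A parity model}

Finally, we show that percolative entropy can give the wrong answer under uniqueness. The mechanism comes from coding theory. For a regular low-density parity-check code, the area under the belief propagation EXIT curve exceeds the design rate; see M\'easson, Montanari and Urbanke \cite{MMU}. We show that this gap survives when the checks are softened enough to make the Gibbs state unique.

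\begin{prop}\label{parity}
For every sufficiently large $d$ divisible by $3$, there is a finite-valued interaction on $T_d$ with a unique Gibbs state $\mu$ such that, along every sequence $\{G_n\}$,
\[
\lim_{n\to\infty}\frac1{|V_n|}H(\mu_n)=f(\mu)<H_{perc}(\mu).
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be the free product of $d=3m$ copies of $\mathbb{Z}/2\mathbb{Z}$. Fix a three-to-one map $i:S\to\{1,\dots,m\}$, and let $A=\{\pm1\}^m$. So each vertex $g$ carries $m$ bits $\sigma_{g,i}$. The interaction has one term $b\chi_g$ for each $g$, where
\[
\chi_g=\prod_{s\in S}\sigma_{gs,i(s)}
\]
is a parity check. Fix $b$ by requiring that $\delta=1/(1+e^{2b})$ equals $10^{-3}$.

Each check involves $d$ bits, and each bit lies in three checks. The incidence graph of bits and checks has a locally injective map to $T_d$. So its components are trees, and the bits of any one component sit at distinct vertices of $T_d$.

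\vspace{5pt}
\emph{Part 1: uniqueness and the limit.}\quad Consider the magnetization of an unfixed bit after one of its checks is removed. Under any boundary condition, its absolute value is at most $\tanh2b$. If $u$ bounds these magnetizations at one level of the incidence tree, then at the next level they are bounded by
\[
\tanh\big(2\operatorname{artanh}(u^{d-1}\tanh b)\big)\leq2u^{d-1}.
\]
Take $d$ so large that $2(\tanh2b)^{d-2}<1$. Then these bounds tend to $0$, so the Gibbs state is unique. Under it, the checks $\chi_g$ are independent and equal $-1$ with probability $\delta$. Given the checks, $\sigma$ has Haar distribution on the corresponding coset of solutions.

The same argument applies at every $b'\in[0,b]$. So the derivative of $|V_n|^{-1}\log Z_n$ in $b'$ tends to $\tanh b'$. Integrating, and subtracting the energy, gives
\[
\frac1{|V_n|}H(\mu_n)\to m\log2+\log\cosh b-b\tanh b=(m-1)\log2+H(\delta,1-\delta).
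\]
This is less than $(m-0.98)\log2$. It equals $f(\mu)$ by Theorem~\ref{main}.

\vspace{5pt}
\emph{Part 2: percolative entropy.}\quad Hide each vertex other than $\phi$ independently with probability $z=1-p$. Reveal the remaining spins outside $\phi$, and also all the checks, which can only decrease the conditional entropy. The $m$ bits at $\phi$ are still independent. Such a bit is uniform if it can be flipped, together with some hidden bits, without changing any check.

Root the component of this bit at the bit itself. Call another bit \emph{free} if it is the top of an infinite subtree of hidden bits which contains exactly one bit below each of the two child checks of each of its members. Put $y(x)=1-(1-x)^{d-1}$. The probability of being free is the limit of the iterates of $x\mapsto zy(x)^2$ started from $1$. So it is at least any fixed point $x$ of this map. The root bit can be flipped if each of its three checks has a free bit below it. Hence, at $z=z(x):=x/y(x)^2$, the conditional entropy of $\sigma_\phi$ is on average at least $m\,y(x)^3\log2$.

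We have $z'(x)>0$ if and only if $(1-x)^{d-2}(1+(2d-3)x)<1$. The logarithm of this expression is concave and vanishes at $0$. At $x_0=3/(2d)$, the expression tends to $4e^{-3/2}<1$ as $d\to\infty$. So for large $d$, the function $z$ is increasing on $[x_0,1]$, with $z(1)=1$. Integration by parts gives
\begin{align*}
\frac{H_{perc}(\mu)}{\log2}&\geq m\int_{x_0}^1y(x)^3z'(x)\,dx
=m\Big(1-x_0\big(3-2y(x_0)\big)-\frac3d(1-x_0)^d\Big)\\
&=m-\frac12-2e^{-3/2}+o(1)
\end{align*}
as $d\to\infty$. Since $\frac12+2e^{-3/2}<0.95$, we get $H_{perc}(\mu)>(m-0.95)\log2>f(\mu)$ for large $d$.
\end{proof}

\end{document}
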